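\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lag}{\mathfrak{L}}
\newcommand{\Her}{\mathfrak{H}}
\newcommand{\Uop}{\mathfrak{U}}
\newcommand{\Vop}{\mathfrak{V}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Mean convergence via step functions]{Weighted mean convergence of entire interpolations via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrange interpolation, Hermite interpolation, exponential type, Hermite-Biehler function, Hilbert transform}

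\begin{document}

\begin{abstract}
We give a short proof of the theorems of Gon\c{c}alves and Littmann on weighted $L^p$ convergence of Lagrange and Hermite interpolation by entire functions of exponential type. The interpolation error for the indicator of an interval is estimated with the residue theorem, and M.~Riesz's theorem carries the convergence over to general functions. No sampling theorem and no theory of de Branges or model spaces is used, and the density hypothesis of the original theorems is removed. The method also covers power weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, let $w$ be a weight on $\R$, and write $\mc{B}^p(\tau,w)$ for the set of entire functions $F$ of exponential type at most $\tau$ with $Fw\in L^p(\R)$. For a class of weights recalled below, Gon\c{c}alves and Littmann \cite{GL} construct sets of nodes $\mc{Z}_\tau\subseteq\R$ and prove two statements about Riemann integrable data.
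\begin{itemize}
\item The Lagrange interpolant $\Lag_\tau f$ at $\mc{Z}_\tau$ lies in $\mc{B}^p(\tau,w)$, and $\|(f-\Lag_\tau f)w\|_p\to0$ as $\tau\to\infty$.
\item The Hermite interpolant $\Her_\tau f$ at $\mc{Z}_\tau$ lies in $\mc{B}^p(2\tau,w^2)$, and $\|(f-\Her_\tau f)w^2\|_p\to0$ as $\tau\to\infty$.
\end{itemize}
For both limits they assume that functions of exponential type are dense in the weighted space. This note gives an elementary proof of the two statements, without that assumption.

The usual starting point is the decomposition
\begin{equation}\label{split}
f-\Lag_\tau f=(f-s)+(s-\Lag_\tau s)-\Lag_\tau(f-s),
\end{equation}
where $s$ approximates $f$. In \cite{GL} the function $s$ has exponential type, and the middle term vanishes by a sampling theorem. That theorem and the bound for the last term are obtained by identifying $\mc{B}^p(\tau,w)$ with an $L^p$ de Branges space, and then combining a Bernstein inequality for model spaces, an upper Marcinkiewicz inequality, duality, and de Branges' orthogonal expansion. The Hermite case uses in addition a bound for differentiation in de Branges spaces and the interpolation formula of \cite{Gon}.

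We take $s$ to be a \emph{step function}. Then $\Lag_\tau s$ is a finite sum, and for the indicator of an interval the middle term of \eqref{split} is an integral over a rectangle. Its norm is $O(\tau^{-1/p})$, because the entire function that defines the nodes has only real zeros and therefore grows along vertical lines (Lemma \ref{interval}). The last term is bounded pointwise by a sum of Poisson kernels and the Hilbert transform of such a sum (Proposition \ref{lagrange}). At no point do we need to know that $\Lag_\tau$ reproduces $\mc{B}^p(\tau,w)$, and we do not reprove the sampling formulas of \cite{GL}. The tools are the residue theorem, Hadamard's factorization, and M.~Riesz's theorem.

Each ingredient has a history. The scheme \eqref{split} comes from polynomial interpolation, cf.\ Erd\H{o}s and Tur\'an \cite{ET} and Zygmund \cite[Ch.~X]{Z}; see \cite{ACK} for recent results in that setting. For entire interpolants, the unweighted case is treated by Rahman and V\'ertesi \cite{RV} and power weights by Grozev and Rahman \cite{GR}. Bounding a Lagrange series by a Hilbert transform is a standard device, cf.\ Levin \cite[Part III]{Lev} and Lyubarskii and Seip \cite{LS}. The contour integral for the error is Hermite's \cite{He}. Closest to Lemma \ref{interval} is the work of Holt and Vaaler \cite{HV} on extremal functions, where the signum function is interpolated at the zeros of a Laguerre-P\'olya function by representing the reciprocal of the latter in vertical strips. Littmann and Spanier \cite[Section 4]{LSp} use a similar contour to expand the reciprocal square of a Bessel function in their study of uniform convergence. Our contribution is the observation that an estimate of this kind for intervals can replace both the sampling theory and the density hypothesis in \cite{GL}.

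\subsection{Notation and Main Results}

We write $L\lesssim R$ if $L\le CR$, where $C$ may depend on $p$ and on the constants in the hypotheses, but not on $\tau$, the variables, or the function being interpolated. If $L\lesssim R\lesssim L$ we write $L\approx R$. The exponent conjugate to $p$ is $q$.

A Hermite-Biehler function is an entire function $E$ with $|E(\bar z)|<|E(z)|$ for $\Im z>0$. Write $E=A-iB$ with $A,B$ entire and real on $\R$. If $E$ has no real zeros, then $E(x)=|E(x)|e^{-i\varphi(x)}$ on $\R$ with a smooth real function $\varphi$, the phase of $E$.

\begin{definition}[Admissible weights]
A locally bounded, almost everywhere continuous function $w:\R\to(0,\infty)$ is $\Lag$-admissible if there are $\tau_0\ge0$ and Hermite-Biehler functions $E_\tau=A_\tau-iB_\tau$, $\tau>\tau_0$, such that
\begin{enumerate}
\item[(a)] $E_\tau$ has exponential type at most $\tau$ and no real zeros;
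\item[(b)] $|E_\tau|^{-1}\approx w$ on $\R$;
\item[(c)] the phase of $E_\tau$ satisfies $\varphi_\tau'\approx\tau$ on $\R$.
\end{enumerate}
It is $\Her$-admissible if moreover
\begin{enumerate}
\item[(d)] $|E_\tau'/E_\tau|\lesssim\tau$ on $\R$.
\end{enumerate}
\end{definition}

These conditions are implied by those in \cite{GL}, where it is also required that $\tau_0=0$, that $E_\tau$ has bounded type in the upper half plane, that $B_\tau$ lies outside the associated de Branges spaces, and that (d) holds in the upper half plane.

Let $\mc{Z}_\tau$ be the zero set of $B_\tau$. For $t\in\mc{Z}_\tau$ put
\[
\ell_t(z)=\frac{B_\tau(z)}{B_\tau'(t)(z-t)},\qquad V_t(z)=(z-t)\ell_t(z)^2,\qquad U_t=\ell_t^2-2\ell_t'(t)V_t .
\]
The interpolation series of \cite{GL} are
\[
\Lag_\tau f=\sum_{t\in\mc{Z}_\tau}f(t)\ell_t,\qquad
\Her_\tau f=\sum_{t\in\mc{Z}_\tau}f(t)U_t+\sum_{t\in\mc{Z}_\tau}f'(t)V_t .
\]
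We measure the data by
\[
\|h\|_{p,\tau}=\Big(\frac1\tau\sum_{t\in\mc{Z}_\tau}|h(t)|^p\Big)^{1/p}.
\]
Let $\mc{R}_p(w)$ be the linear space of all $f:\R\to\C$ for which $h=fw$ is in $L^p(\R)$, is Riemann integrable on compact intervals, and satisfies
\begin{equation}\label{tail}
\|h\|_{p,\tau}<\infty\ \text{ for all }\tau,\qquad
\lim_{R\to\infty}\limsup_{\tau\to\infty}\|h\one_{\{|x|>R\}}\|_{p,\tau}=0 .
\end{equation}
Let $\mc{R}_p^{(1)}(w)$ consist of the locally absolutely continuous $f$ with $fw\in L^p(\R)$ and $f'\in\mc{R}_p(w)$.

Condition \eqref{tail} spells out what Riemann integrability has to mean at infinity. In \cite{GL} the term is used in the sense that the Riemann sums of $|h|^p$ over the whole line are finite and converge to its integral. This implies \eqref{tail}, as one sees by subtracting the Riemann sums over $[-R,R]$. Improper Riemann integrability alone would not suffice. Indeed, if $w=1$, $E_\tau(z)=e^{-i\tau z}$ and $\tau/\pi$ is an integer, then $f=\one_\Z$ has no interpolant in $\mc{B}^p(\tau,1)$, since the elements of that space tend to zero along $\R$. In fact, in the setting of \cite{GL} the conclusions of the next theorem force \eqref{tail}; see the remark in Section \ref{proofs}.

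\begin{theorem}\label{thm1}
Let $w$ be $\Lag$-admissible and $f\in\mc{R}_p(w)$. Then $\Lag_\tau f$ belongs to $\mc{B}^p(\tau,w)$ and agrees with $f$ on $\mc{Z}_\tau$, and
\[
\lim_{\tau\to\infty}\|(f-\Lag_\tau f)w\|_p=0 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $w$ be $\Her$-admissible and $f\in\mc{R}^{(1)}_p(w^2)$. Then $\Her_\tau f$ belongs to $\mc{B}^p(2\tau,w^2)$, it satisfies $\Her_\tau f=f$ and $(\Her_\tau f)'=f'$ on $\mc{Z}_\tau$, and
\[
\lim_{\tau\to\infty}\|(f-\Her_\tau f)w^2\|_p=0 .
\]
\end{theorem}

These statements contain \cite[Theorems 1 and 2]{GL}. Applied to smooth $f$ of compact support, they show that the density assumed there always holds.

\subsection{Power Weights}

For $\nu>-1$ let $J_\nu$ be the Bessel function of the first kind, and put
\[
e_\nu(z)=\Gamma(\nu+1)(z/2)^{-\nu}\big(J_\nu(z)-iJ_{\nu+1}(z)\big).
\]
Our estimates also give \cite[Corollary 4]{GL}, which extends the result of \cite{GR}.

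\begin{corollary}\label{power}
Let $\nu>-1$ and $\alpha\in\R$, and assume that $\beta=\nu+\frac12>-\frac1p$. Let $v(x)=|x|^\beta$ for $x\ne0$ and $v(0)=0$, and form $\Lag_\tau$ from $E_\tau(z)=e^{i\alpha}\tau^\beta e_\nu(\tau z)$. If $f\in\mc{R}_p(v)$, then $\Lag_\tau f\in\mc{B}^p(\tau,v)$ and $\|(f-\Lag_\tau f)v\|_p\to0$ as $\tau\to\infty$.
\end{corollary}

\section{Background}

From now on $\{E_\tau\}$ is a family of Hermite-Biehler functions satisfying (a) and (c). We drop the index $\tau$ from $E,A,B,\varphi,\mc{Z}$. Sums and products over $t$ run through $\mc{Z}$.

\subsection{Hermite-Biehler Functions}

Since $2B(z)=i\big(E(z)-\overline{E(\bar z)}\big)$, the function $B$ has type at most $\tau$ and only real zeros. On $\R$ we have $A=|E|\cos\varphi$ and $B=|E|\sin\varphi$. By (c), the real zeros of $A$ and $B$ alternate along the whole line, with gaps $\approx1/\tau$. Also, for $t\in\mc{Z}$ and $x\in\R$,
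\begin{equation}\label{basic}
|B'(t)|=\varphi'(t)|E(t)|\approx\tau|E(t)|,\qquad
\Big|\frac{B(x)}{E(x)}\Big|\lesssim\min(1,\tau|x-t|).
\end{equation}

Hadamard's factorization reads
\begin{equation}\label{hadamard}
B(z)=Cz^ke^{\gamma z}\prod_{t\ne0}\Big(1-\frac zt\Big)e^{z/t},
\end{equation}
where $k\in\{0,1\}$, and $\gamma$ is real because $B$ is real on $\R$. Hence
\[
|B(x+iy)|^2=B(x)^2\prod_t\Big(1+\frac{y^2}{(x-t)^2}\Big)\qquad(x\in\R\setminus\mc{Z},\ y\in\R).
\]
In particular $|B(x+iy)|$ is a nondecreasing function of $|y|$, by continuity for every real $x$. If $\xi$ is a real zero of $A$, then $|B(\xi)|=|E(\xi)|$, and keeping only the factor of a node next to $\xi$ gives
\begin{equation}\label{vertical}
|B(\xi+iy)|\gtrsim|E(\xi)|\,(1+\tau|y|).
\end{equation}

\subsection{The Hilbert Transform}

M.~Riesz's theorem \cite{Ri} states that
\[
Hg(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(u)}{x-u}\,du
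\]
is a bounded operator on $L^p(\R)$ for $1<p<\infty$. It commutes with translations and positive dilations, and it maps $P(u)=(1+u^2)^{-1}$ to $uP(u)$. For $c:\mc{Z}\to\C$ put $P_c(x)=\sum_tc(t)P(\tau(x-t))$. The spacing of the nodes gives $\sum_tP(\tau(x-t))\lesssim1$, so $|P_c|^p\lesssim P_{|c|^p}$ by H\"older's inequality. Integrating, we obtain
\begin{equation}\label{poisson}
\|P_c\|_p\lesssim\|c\|_{p,\tau}.
\end{equation}

\section{Marcinkiewicz Inequalities for Interpolants}

We first check that the series in question converge.

\begin{lemma}\label{entire}
Let $m\in\{1,2\}$ and $\|c\|_{p,\tau}<\infty$. Then $\sum_tc(t)B(z)^m(z-t)^{-m}$ converges absolutely and locally uniformly to an entire function of type at most $m\tau$.
\end{lemma}

\begin{proof}
Let $M(z)=\max_{|\zeta-z|\le2}|B(\zeta)|$. Then $|B(z)/(z-t)|\le2M(z)/(1+|z-t|)$. This is clear if $|z-t|\ge1$, and otherwise it follows from the maximum principle in the unit disc about $t$. For fixed $\tau$ the sum $\sum_t(1+|z-t|)^{-q}$ is bounded in $z$, so by H\"older's inequality the series of absolute values is at most $C_\tau\|c\|_{p,\tau}M(z)^m$. Applying this bound to the series and to its tails proves the lemma.
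\end{proof}

\subsection{Lagrange Interpolation}

\begin{proposition}\label{lagrange}
If $\|f/E\|_{p,\tau}<\infty$, then $\Lag_\tau f$ is entire of type at most $\tau$, agrees with $f$ on $\mc{Z}$, and satisfies
\[
\|(\Lag_\tau f)/E\|_p\lesssim\|f/E\|_{p,\tau}.
\]
\end{proposition}

\begin{proof}
Put $c(t)=\tau f(t)/B'(t)$. Then $|c|\approx|f/E|$ on $\mc{Z}$ by \eqref{basic}, and
\[
\Lag_\tau f(z)=B(z)\sum_t\frac{c(t)}{\tau(z-t)}.
\]
The first two claims follow from Lemma \ref{entire}, since $\ell_t$ equals $1$ at $t$ and $0$ at the other nodes. For the inequality we may assume, by Fatou's lemma, that $c$ has finite support. Insert the identity
\[
\frac1u=uP(u)+\frac{P(u)}u,\qquad u=\tau(x-t).
\]
Using $|B/E|\le1$ for the first term and $|B/E|\lesssim|u|$ for the second, we get
\[
|(\Lag_\tau f)/E|\lesssim|HP_c|+P_{|c|}\quad\text{on }\R\setminus\mc{Z}.
\]
Now apply M.~Riesz's theorem and \eqref{poisson}.
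\end{proof}

\subsection{Hermite Interpolation}

Write $\Her_\tau f=\Uop_\tau f+\Vop_\tau f'$, where $\Uop_\tau g=\sum_tg(t)U_t$ and $\Vop_\tau g=\sum_tg(t)V_t$.

\begin{proposition}\label{hermite}
Assume {\rm(d)}. If $\|g/E^2\|_{p,\tau}<\infty$, then $\Uop_\tau g$ and $\Vop_\tau g$ converge locally uniformly to entire functions of type at most $2\tau$, and
\[
\|(\Uop_\tau g)/E^2\|_p+\tau\|(\Vop_\tau g)/E^2\|_p\lesssim\|g/E^2\|_{p,\tau}.
\]
\end{proposition}

\begin{proof}
Since $\Vop_\tau g=B\cdot\Lag_\tau(g/B')$, the claims about $\Vop_\tau$ follow from Proposition \ref{lagrange} and \eqref{basic}.

We show next that $|\ell_t'(t)|\lesssim\tau$. Between the two nodes adjacent to $t$ the function $\ell_t$ is positive, and $\log\ell_t$ is concave there by \eqref{hadamard}. Let $\xi$ be either of the zeros of $A$ adjacent to $t$. Then $|\xi-t|\approx1/\tau$, so (d) gives $|E(\xi)|\approx|E(t)|$, and hence $\ell_t(\xi)\approx1$ by \eqref{basic}. As $\log\ell_t$ lies below its tangent at $t$,
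\[
\ell_t'(t)(\xi-t)\ge\log\ell_t(\xi)\ge-C .
\]
The two choices of $\xi$ give $|\ell_t'(t)|\lesssim\tau$.

It follows that $\Uop_\tau g=\sum_tg(t)\ell_t^2-\Vop_\tau\tilde g$ with $|\tilde g|\lesssim\tau|g|$ on $\mc{Z}$. The second term has been dealt with. The first is covered by Lemma \ref{entire} and \eqref{poisson}, because \eqref{basic} gives $\sum_t|g(t)\ell_t^2/E^2|\lesssim P_{|g/E^2|}$ on $\R$.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

The following lemma takes the place of the sampling theorems. We write $T_1=\Lag_\tau$ and $T_2=\Uop_\tau$.

\begin{lemma}\label{interval}
Let $I$ be a bounded interval of positive length. Assume that $1/E_\tau$ is bounded on a fixed real neighborhood of the endpoints of $I$, uniformly for large $\tau$. Then for $m=1,2$
\[
\|(\one_I-T_m\one_I)/E^m\|_p=O(\tau^{-1/p})\qquad(\tau\to\infty).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $I$, and $\tau$ is large. Let $a$ be the zero of $A$ just before the first node in $I$, let $b$ be the zero of $A$ just after the last one, and put $\chi=\one_{(a,b)}$. Then $T_m\one_I=T_m\chi$. Since $a$ and $b$ are within $O(1/\tau)$ of the endpoints of $I$, we have $\|(\one_I-\chi)/E^m\|_p\lesssim\tau^{-1/p}$. So it suffices to treat $\chi$.

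Fix a real $x\notin\mc{Z}\cup\{a,b\}$. The function
\[
\zeta\mapsto\frac{B(x)^m}{B(\zeta)^m(\zeta-x)}
\]
has residue $1$ at $x$. Writing $B(\zeta)=B'(t)(\zeta-t)\ell_t(\zeta)$ shows that its residue at a node $t$ is $-\ell_t(x)$ if $m=1$, and $-U_t(x)$ if $m=2$. Therefore
\[
\chi(x)-T_m\chi(x)=\frac1{2\pi i}\oint\frac{B(x)^m}{B(\zeta)^m}\,\frac{d\zeta}{\zeta-x},
\]
where the contour is the rectangle with vertices $a\pm iY$, $b\pm iY$. Since $|B(\zeta)|$ is nondecreasing in $|\Im\zeta|$ and has no zeros off $\R$, the integrals over the horizontal sides tend to zero as $Y\to\infty$. On the vertical sides we use \eqref{vertical}. As $|B(x)|\le|E(x)|$, this gives
\begin{equation}\label{pointwise}
\Big|\frac{\chi(x)-T_m\chi(x)}{E(x)^m}\Big|\lesssim\sum_{\xi\in\{a,b\}}\int_\R\frac{dy}{(1+\tau|y|)\,|\xi+iy-x|}.
\end{equation}
The $L^p$ norm of $x\mapsto|\xi+iy-x|^{-1}$ is $C_p|y|^{1/p-1}$. By Minkowski's integral inequality, the $L^p$ norm of the right side of \eqref{pointwise} is at most a constant times
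\[
\int_0^\infty\frac{y^{1/p-1}}{1+\tau y}\,dy=\tau^{-1/p}\int_0^\infty\frac{y^{1/p-1}}{1+y}\,dy .
\]
The last integral is finite because $1<p<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
By (b) and Proposition \ref{lagrange}, only the limit remains to be shown. We note first that
\begin{equation}\label{riemann}
\limsup_{\tau\to\infty}\|gw\|_{p,\tau}\lesssim\|gw\|_p\qquad\text{for all }g\in\mc{R}_p(w).
\end{equation}
Indeed, the part of $\|gw\|_{p,\tau}^p$ with $|t|\le R$ is comparable to a Riemann sum of mesh $O(1/\tau)$ for $|gw|^p\one_{[-R,R]}$, and \eqref{tail} takes care of the rest as $R\to\infty$.

Let $s$ be a step function, that is, a finite linear combination of indicators of bounded intervals of positive length. Since $w$ is locally bounded and almost everywhere continuous, $s\in\mc{R}_p(w)$. By \eqref{split} and Proposition \ref{lagrange},
\[
\|(f-\Lag_\tau f)w\|_p\lesssim\|(f-s)w\|_p+\|(s-\Lag_\tau s)w\|_p+\|(f-s)w\|_{p,\tau}.
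\]
The middle term tends to zero by (b) and Lemma \ref{interval}. Hence \eqref{riemann} gives
\[
\limsup_{\tau\to\infty}\|(f-\Lag_\tau f)w\|_p\lesssim\|(f-s)w\|_p,
\]
with a constant independent of $s$. Step functions are dense in $L^p(w^p\,dx)$, because this measure is finite on compact sets. So the left side is zero.
\end{proof}

\begin{remark}
We justify the earlier claim that \eqref{tail} is necessary; it is not used in any proof. For the families considered in \cite{GL}, every $F\in\mc{B}^p(\tau,w)$ satisfies $\|Fw\|_{p,\tau}\lesssim\|Fw\|_p$ by \cite[Lemma 7]{GL}. Suppose that $fw\in L^p(\R)$ and that the conclusions of Theorem \ref{thm1} hold for $f$. Taking $F=\Lag_\tau f$ gives $\|fw\|_{p,\tau}<\infty$. Taking $F=\Lag_\tau(f-s)$, with a step function $s$ supported in $[-R,R]$, gives
\[
\limsup_{\tau\to\infty}\|fw\one_{\{|x|>R\}}\|_{p,\tau}\lesssim\|(f-s)w\|_p,
\]
and \eqref{tail} follows.
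\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We check first that $f\in\mc{R}_p(w^2)$, for which only \eqref{tail} is in question. Fix $\sigma>\tau_0$ and put $h=f/E_\sigma^2$, so that $|h|\approx|f|w^2$. By (b) and (d), both $h$ and $h'=f'/E_\sigma^2-2hE_\sigma'/E_\sigma$ are in $L^p(\R)$. Hence the numbers
\[
M_k=\max_{[k,k+1]}|h|\le\int_k^{k+1}\big(|h|+|h'|\big)\,dx\qquad(k\in\Z)
\]
satisfy $\sum_kM_k^p<\infty$. Each interval $[k,k+1]$ contains $O(1+\tau)$ nodes, and \eqref{tail} follows.

Proposition \ref{hermite} now shows that $\Her_\tau f\in\mc{B}^p(2\tau,w^2)$. At the nodes, the values and first derivatives of $U_t$ and $V_t$ vanish, except for $U_t(t)=V_t'(t)=1$. Together with locally uniform convergence, this gives the interpolation identities.

The proof of Theorem \ref{thm1} applies with $\Uop_\tau$ and $w^2$ in place of $\Lag_\tau$ and $w$, using Proposition \ref{hermite} and the case $m=2$ of Lemma \ref{interval}. It gives $\|(f-\Uop_\tau f)w^2\|_p\to0$. Finally, by Proposition \ref{hermite} and by \eqref{riemann} for the weight $w^2$,
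\[
\|(\Vop_\tau f')w^2\|_p\lesssim\tau^{-1}\|f'w^2\|_{p,\tau}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{power}]
Constants may depend on $\nu$ and $\alpha$. The function $e_\nu=a_\nu-ib_\nu$ is a Hermite-Biehler function of type $1$ without real zeros \cite[Section 50]{dB}, so its phase has a positive derivative \cite[Problem 48]{dB}. The Bessel recurrences $a_\nu'=-b_\nu$ and $b_\nu'=a_\nu-2\beta b_\nu/x$ show that this derivative is $1-2\beta a_\nu b_\nu/(x|e_\nu|^2)$, which tends to $1$ as $|x|\to\infty$. Thus (a) and (c) hold. Since $|e_\nu|$ is even on $\R$ and $J_\nu(x)^2+J_{\nu+1}(x)^2\sim2/(\pi x)$ as $x\to\infty$, we have in place of (b)
\[
|E(x)|^{-1}\approx\max(1/\tau,|x|)^\beta .
\]
So $v|E|\approx1$ for $|x|\ge1/\tau$, and $v|E|\approx|\tau x|^\beta$ for $0<|x|\le1/\tau$. As $\beta p>-1$, every measurable $h$ satisfies
\begin{equation}\label{origin}
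\|hv\|_p\lesssim\|h/E\|_p+\tau^{-1/p}\|h/E\|_{L^\infty[-1/\tau,1/\tau]}.
\end{equation}

Let $g\in\mc{R}_p(v)$. By \eqref{basic} and H\"older's inequality,
\[
\Big|\frac{\Lag_\tau g(x)}{E(x)}\Big|\lesssim\sum_t\frac{|g(t)/E(t)|}{1+\tau|x-t|}\lesssim\tau^{1/p}\|g/E\|_{p,\tau}.
\]
Since $\mc{Z}_\tau=\tau^{-1}\mc{Z}_1$, the nonzero nodes satisfy $|t|\gtrsim1/\tau$, and hence $|E(t)|^{-1}\approx v(t)$. Proposition \ref{lagrange} and \eqref{origin} therefore give
\begin{equation}\label{power-bound}
\|(\Lag_\tau g)v\|_p\lesssim\|g/E\|_{p,\tau}\lesssim\|gv\|_{p,\tau}+\tau^{-\beta-1/p}|g(0)|,
\end{equation}
and the last term tends to zero. In particular $\Lag_\tau f\in\mc{B}^p(\tau,v)$.

Let $I$ be a bounded interval of positive length whose closure does not contain $0$. Lemma \ref{interval} applies to $I$. For $|x|\le1/\tau$ and large $\tau$ we have $\one_I(x)=\chi(x)=0$, and the right side of \eqref{pointwise} is at most $C_I\int_\R(1+|y|)^{-2}dy$. So \eqref{origin} yields $\|(\one_I-\Lag_\tau\one_I)v\|_p\to0$. The step functions $s$ built from such intervals lie in $\mc{R}_p(v)$ and are dense in $L^p(v^p\,dx)$. For each of them, \eqref{split}, \eqref{power-bound} and the Riemann sum estimate \eqref{riemann} for $v$ give
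\[
\limsup_{\tau\to\infty}\|(f-\Lag_\tau f)v\|_p\lesssim\|(f-s)v\|_p,
\]
and the right side can be made arbitrarily small.
\end{proof}

\end{document}
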